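# The Bertoin–Dufresne–Yor identity for whole paths and arbitrary monotone conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertoin, Dufresne and Yor extended Bougerol's identity to a pair of random variables involving local time, and Hariya and Matsumura allowed the local time to be taken at any level. We show that these identities are the two endpoint values of an identity in law between processes. This follows from a more general result: the stochastic flow behind Bougerol's identity still produces a Brownian motion when its starting point is chosen by any monotone condition on the whole future path. We also find the joint law of this path and the driving noise, establish two senses in which the result is sharp, and extend the identity to all symmetric Lévy processes with a unimodal Lévy density.

## 1. Introduction

Fix $t>0$. Let $B$ and $\beta$ be independent standard Brownian motions, with local times $L^a_s$ and $\lambda^a(u)$ at level $a$. Put
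$$A_s=\int_0^s e^{2B_u}du,\qquad M_s=\beta(A_s),\qquad X_s(x)=\operatorname{arsinh}\big(e^{-B_s}(\sinh x+M_s)\big).\tag{1}$$

### Known results

Bougerol [5] proved that $M_t\overset d=\sinh B_t$. Alili, Dufresne and Yor [1] explained this by showing that $X(x)-x$ is a Brownian motion for each *deterministic* $x$; see also [2] and the survey [12]. The main theorem of Bertoin, Dufresne and Yor [3] is
$$\big(e^{-B_t}M_t,\ \lambda^0(A_t)\big)\overset d=\big(\sinh B_t,\ \sinh L^0_t\big).\tag{2}$$
The strongest extension of (2) that I know is due to Hariya and Matsumura [8]. For $x\in\mathbb R$ and $z=\sinh x$, it states that
$$\big(e^{-B_t}(z+M_t),\ |z|+\lambda^{-z}(A_t)\big)\overset d=\big(\sinh(x+B_t),\ \sinh(|x|+L_t^{-x})\big).\tag{3}$$
Both papers also give an equivalent form, obtained by scaling and time reversal.

Identities (2) and (3) concern two real random variables. Bertoin and Yor [4] showed that (2) is false for processes indexed by $t$. Hariya [6, 7] obtained other multidimensional and process-level extensions of Bougerol's identity. These use the terminal value of $\beta\circ A$, rather than its path or its local time.

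### New results

The first result is a process-level form of (2) and (3).

**Theorem A.** *For $x\in\mathbb R$ and $z=\sinh x$,*
$$\Big(e^{-B_s}\big[\,|z+M_s|+\lambda^{-z}(A_t)-\lambda^{-z}(A_s)\big]\Big)_{0\le s\le t}\overset d=\Big(\sinh\big[\,|x+B_s|+L^{-x}_t-L^{-x}_s\big]\Big)_{0\le s\le t}.\tag{4}$$
*The identity holds jointly with $\operatorname{sgn}(z+M_t)$ on the left and $\operatorname{sgn}(x+B_t)$ on the right.*

Keeping only the sign and the values at $s=0$ and $s=t$ gives (3).

Theorem A is one case of the main theorem. Let $\mathcal C=C([0,t],\mathbb R)$, with the supremum norm. Call $F:\mathcal C\to\mathbb R$ a **height** if
$$f\le g\ \Rightarrow\ F(f)\le F(g),\qquad F(f+c)=F(f)+c\quad(c\in\mathbb R).$$
Such maps are also called topical functions. They are $1$-Lipschitz, because $f\le g+\|f-g\|$. Examples are evaluations, the maximum, the minimum, quantiles and averages.

Heights encode all monotone conditions on a path. Let $U\neq\emptyset,\mathcal C$ be an upper set, meaning that $f\in U$ and $g\ge f$ imply $g\in U$. Then $F(f)=\sup\{c:f-c\in U\}$ is a height whose zero set is $\partial U$.

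For every height $F$ there is a unique random $x_F$ such that $F(X(x_F))=0$ (Lemma 1). Write
$$X^F=X(x_F).$$
For the height associated with $U$, we have $x_F=\inf\{x:X(x)\in U\}$. In general $x_F$ depends on the entire paths of $B$ and $M$.

Let $W$ and $V$ be independent standard Brownian motions. Almost surely $F$ has a Gâteaux derivative at $W$, and this derivative is a probability measure $\pi_W$ on $[0,t]$ (Lemma 2). Let $\rho$ have conditional law $\pi_W$ given $(W,V)$. For example, if $F=\max$, then $\rho$ is the time of the maximum of $W$.

**Theorem B.** *Let $F$ be any height on $\mathcal C$, and put $\xi=W-F(W)$.*

*(i) We have $X^F\overset d=\xi$. Equivalently, $(X_s(x_F)-x_F)_{s\le t}$ is a standard Brownian motion.*

*(ii) More precisely, with $C_s=\int_0^s\operatorname{sech}^2\xi_u\,du$,*
$$\big(X^F_s,\ B_s\big)_{s\le t}\overset d=\Big(\xi_s,\ \log\frac{\cosh\xi_0}{\cosh\xi_s}+V(C_s)+\tfrac12C_s-C_{s\wedge\rho}\Big)_{s\le t}.\tag{5}$$

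Since $M_s=e^{B_s}\sinh X^F_s-\sinh X^F_0$, formula (5) gives the full joint law of $(X^F,B,M)$. The case $F(f)=f_0-x$ is the setting of [1].

The next statement shows that Theorem B is sharp in two respects.

**Proposition C.** *(i) Let $F:\mathcal C\to\mathbb R$ be continuous and satisfy $F(f+c)=F(f)+c$. If $F$ is not monotone, then with positive probability the equation $F(X(x))=0$ has at least three solutions.*

*(ii) If $F_1\ne F_2$ are heights, then $(X^{F_1},X^{F_2})$ and $(W-F_1(W),W-F_2(W))$ have different laws.*

Finally, the identity extends to processes with jumps. Let $\mathcal D$ be the space of càdlàg functions on $[0,t]$, and define heights on $\mathcal D$ and on $\mathbb R^k$ as above. A height is **admissible** if it is a pointwise limit of heights that each depend on finitely many coordinates. Every height on $\mathcal C$ is admissible, by piecewise linear interpolation. On $\mathcal D$, evaluations, the supremum, the infimum and the time average are admissible.

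**Theorem D.** *Let $Y$ be a symmetric Lévy process whose Lévy measure has a density that is nonincreasing on $(0,\infty)$. One can realize $Y$ as the first component of an explicit bivariate Lévy process $(Y,\eta)$ with the following property. Put*
$$I_s=\int_0^se^{Y_{u-}}d\eta_u,\qquad X_s(x)=\operatorname{arsinh}\big(e^{-Y_s}(\sinh x+I_s)\big).$$
*Then $X^F\overset d=Y-F(Y)$ for every admissible height $F$ on $\mathcal D$. In particular, $I_t\overset d=\sinh Y_t$, and*
$$\Big(e^{-Y_s}\big(\sup_{[0,t]}I-I_s\big)\Big)_{s\le t}\overset d=\Big(\sinh\big(\sup_{[0,t]}Y-Y_s\big)\Big)_{s\le t}.$$

This covers all symmetric stable processes. It also covers processes with bounded jumps, which are not subordinated Brownian motions. The proof uses a general comparison theorem for flows, Theorem E in Section 6.

The authors of [3, §1.4] asked for a proof of (2) by stochastic calculus or time reversal. The elementary proof in [8] uses the explicit joint law of Brownian motion and its local time. Sections 3 and 6 give two proofs of Theorem B(i), and hence of (2), that do not use this law. The second is based on time reversal.

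## 2. Preliminaries

Let $E$ be $\mathcal C$ or $\mathcal D$, with the supremum norm and the $\sigma$-field generated by the coordinates. A **foliation** is a norm-continuous map $x\mapsto X(x)$ from $\mathbb R$ to $E$ such that

- $\inf_s\,(X_s(x')-X_s(x))>0$ whenever $x<x'$;
- $X_s(x)\to\pm\infty$ uniformly in $s$ as $x\to\pm\infty$.

For any $b,m\in E$, the map $x\mapsto\operatorname{arsinh}(e^{-b}(\sinh x+m))$ is a foliation, and it is continuously differentiable in norm. This is because $b$ and $m$ are bounded. In the case of (1), the derivative is
$$J_s(x):=\partial_xX_s(x)=e^{-B_s}\frac{\cosh x}{\cosh X_s(x)}.\tag{6}$$

**Lemma 1.** *Let $X$ be a foliation and $F$ a height. Then $h(x)=F(X(x))$ is an increasing homeomorphism of $\mathbb R$. Put $x_F=h^{-1}(0)$ and $X^F=X(x_F)$. The map $c\mapsto X^{F-c}$ is norm-continuous. If heights $F_n$ converge pointwise to $F$, then $X^{F_n}\to X^F$ in norm.*

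*Proof.* For any $f,g\in E$,
$$\inf(g-f)\le F(g)-F(f)\le\sup(g-f).$$
Hence $h$ is continuous, strictly increasing and onto, and $X^{F-c}=X(h^{-1}(c))$ is continuous in $c$. For $\varepsilon>0$ and large $n$ we have
$$F_n(X(x_F-\varepsilon))<0<F_n(X(x_F+\varepsilon)).$$
Thus $x_{F_n}\to x_F$. ∎

For a random foliation and a measurable height, $\{x_F\le x\}=\{F(X(x))\ge0\}$. So $x_F$ and $X^F$ are measurable.

We use the following theorem of Phelps [9]: *a Lipschitz real function on a separable Banach space is Gâteaux differentiable outside a set that is null for every nondegenerate Gaussian measure.*

**Lemma 2.** *Let $F$ be a height on $\mathcal C$, and let $\mathcal G$ be its set of Gâteaux differentiability points. Then $\mathcal G$ is a Borel set, it is invariant under addition of constants, and $\mathbb P(W\in\mathcal G)=1$. There is a probability kernel $\pi$ from $\mathcal C$ to $[0,t]$ such that $\pi_{f+c}=\pi_f$ and*
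$$F(f+\varepsilon g)=F(f)+\varepsilon\int g\,d\pi_f+o(\varepsilon)\qquad(f\in\mathcal G,\ g\in\mathcal C).$$

*Proof.* Since $F$ is Lipschitz, differentiability can be tested on a countable dense $\mathbb Q$-linear space of directions. Hence $\mathcal G$ and the derivative are measurable. Both are invariant under addition of constants, because $F(f+c)=F(f)+c$.

If $\zeta$ is an independent standard normal variable, the law of $\zeta+W$ is a nondegenerate Gaussian measure on $\mathcal C$. By Phelps's theorem $\zeta+W\in\mathcal G$ almost surely, so $W\in\mathcal G$ almost surely.

The derivative at $f\in\mathcal G$ is a positive linear functional that maps $1$ to $1$. It is therefore a probability measure $\pi_f$. For $f\notin\mathcal G$, set $\pi_f=\delta_0$. ∎

For $f\in\mathcal C$ and $r,s\in[0,t]$, define $C_s(f)=\int_0^s\operatorname{sech}^2f_u\,du$ and
$$\Gamma^r_s(f,V)=\log\frac{\cosh f_0}{\cosh f_s}+V(C_s(f))+\tfrac12C_s(f)-C_{s\wedge r}(f).$$
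The next lemma is the Itô calculation of [1], in the form we need.

**Lemma 3.** *Let $X$ be given by (1). For each deterministic $x$,*
$$(X(x),B)\overset d=\big(x+W,\ \Gamma^0(x+W,V)\big).$$

*Proof.* Without changing the law of $(B,M)$, we may take $M_s=\int_0^se^{B_u}d\gamma_u$, where $\gamma$ is a Brownian motion independent of $B$. Write $X=X(x)$ and $Z=\sinh X$. Then
$$dZ=-Z\,dB+d\gamma+\tfrac12Z\,ds,$$
and Itô's formula gives
$$dX=-\tanh X\,dB+\operatorname{sech}X\,d\gamma.$$
Define $N$ by $N_0=0$ and $dN=\operatorname{sech}X\,dB+\tanh X\,d\gamma$. By Lévy's characterization, $X-x$ and $N$ are independent Brownian motions. Moreover,
$$dB=-\tanh X\,dX+\operatorname{sech}X\,dN,\qquad d\log\cosh X=\tanh X\,dX+\tfrac12\operatorname{sech}^2X\,ds.$$
Therefore
$$B_s=\log\frac{\cosh x}{\cosh X_s}+\int_0^s\operatorname{sech}X_u\,dN_u+\tfrac12C_s(X).$$
Given $X$, the stochastic integral is a centred Gaussian process with covariance $C_{s\wedge s'}(X)$. ∎

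## 3. Proof of Theorem B

We average over the level $c$ in the equation $F(X(x))=c$, as in the Kac–Rice formula. This replaces the anticipating starting point by a deterministic one, at the cost of a Jacobian. The Jacobian turns out to be a mixture of Cameron–Martin densities for the independent Brownian motion $V$.

Let $G:\mathcal C^2\to[0,\infty)$ be bounded and continuous. Let $\varphi:\mathbb R\to[0,\infty)$ be continuous with compact support.

**Step 1: change of variables.** The increasing homeomorphism $h(x)=F(X(x))$ is locally Lipschitz. We have $X(x+\varepsilon)=X(x)+\varepsilon J(x)+o(\varepsilon)$ in norm, and $F$ is Lipschitz. Hence
$$h'(x)=\int J_r(x)\,\pi_{X(x)}(dr)\qquad\text{whenever }X(x)\in\mathcal G.$$
By Lemmas 2 and 3 and Fubini's theorem, almost surely this holds for almost every $x$. Substituting $c=h(x)$ gives, almost surely,
$$\int\varphi(c)\,G(X^{F-c},B)\,dc=\int dx\ \varphi\big(F(X(x))\big)\,G(X(x),B)\int J_r(x)\,\pi_{X(x)}(dr).\tag{7}$$

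**Step 2: the Jacobian.** Fix $x$ and put $f=x+W$. Under the identity in law of Lemma 3, the variable $J_r(x)$ in (6) becomes
$$\exp\big(-V(C_r(f))-\tfrac12C_r(f)\big).$$
For deterministic $a\ge0$, the Cameron–Martin formula says that weighting by $e^{-V(a)-a/2}$ changes the law of $V$ into that of $(V(u)-u\wedge a)_{u\ge0}$.

Apply this conditionally on $W$, with $a=C_r(f)$. Since $C_s(f)\wedge C_r(f)=C_{s\wedge r}(f)$, we obtain
$$\mathbb E\Big[e^{-V(C_r(f))-C_r(f)/2}\,G\big(f,\Gamma^0(f,V)\big)\,\Big|\,W\Big]=\mathbb E\big[G\big(f,\Gamma^r(f,V)\big)\,\big|\,W\big].\tag{8}$$

**Step 3: conclusion.** Take expectations in (7). Use (8), Tonelli's theorem, and the identities $\pi_{x+W}=\pi_W$ and $F(x+W)=x+F(W)$. This gives
$$\begin{aligned}\int\varphi(c)\,\mathbb E\,G(X^{F-c},B)\,dc&=\mathbb E\int\varphi(x+F(W))\,G\big(x+W,\Gamma^\rho(x+W,V)\big)\,dx\\&=\int\varphi(c)\,\mathbb E\,G\big(c+\xi,\Gamma^\rho(c+\xi,V)\big)\,dc.\end{aligned}$$
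The expectations in the first and last integrals are continuous in $c$, by Lemma 1 and dominated convergence. Since $\varphi$ is arbitrary, they agree for every $c$. Taking $c=0$ proves (ii), and (i) is its first marginal. ∎

## 4. Theorem A and other consequences

### Proof of Theorem A

Use the height
$$F(f)=\min\Big(f_0-|x|,\ \min_{[0,t]}f\Big).$$
The process $\hat\beta(u)=\int_0^u\operatorname{sgn}(z+\beta)\,d\beta$ is a Brownian motion independent of $B$. Tanaka's formula and Skorokhod's lemma [10, Ch. VI, §§1–2] give
$$|z+\beta(u)|=|z|+\hat\beta(u)+\lambda^{-z}(u),\qquad |z|+\lambda^{-z}(u)=\max\Big(|z|,-\min_{[0,u]}\hat\beta\Big).$$
Put $\hat M=\hat\beta\circ A$, and define $\hat X$ by (1) with $\hat M$ in place of $M$. The left side of (4) equals
$$e^{-B_s}\Big[\max\Big(|z|,-\min_{[0,t]}\hat M\Big)+\hat M_s\Big].$$
Now $F(\hat X(y))\ge0$ holds exactly when $\sinh y\ge\max(|z|,-\min\hat M)$. So the left side of (4) is $\sinh\hat X^F_s$.

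Similarly, with the Brownian motion $\hat B=\int\operatorname{sgn}(x+B)\,dB$,
$$|x+B_s|+L_t^{-x}-L_s^{-x}=\max\Big(|x|,-\min_{[0,t]}\hat B\Big)+\hat B_s=\hat B_s-F(\hat B).$$
Thus (4) is Theorem B(i) applied to $\hat X$.

It remains to include the signs. The left process in (4) has a zero if and only if $z+\beta$ has a zero in $[0,A_t]$; for the "if" direction, consider the last such zero. If there is no zero, then $\operatorname{sgn}(z+M_t)=\operatorname{sgn}x$.

If there is a zero, reflect $z+\beta$ after its first zero. This preserves the law of $(B,\beta)$, leaves the process in (4) unchanged, and reverses the sign of $z+M_t$. So, given the process, the sign is uniform on $\{-1,1\}$ in this case.

The same argument applies to the right side. The conditional law of the sign given the process is therefore the same on both sides. ∎

### An almost sure form of (2)

Take $x=0$, and let $\Xi$ be the arsinh of the left side of (4). Then $\Xi-\Xi_0$ is a Brownian motion and $\min\Xi=0$. Put
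$$R_s=\Xi_s-\min_{[0,s]}\Xi,\qquad \ell_s=\Xi_0-\min_{[0,s]}\Xi.$$
By Lévy's theorem, $(R,\ell)\overset d=(|B|,L^0)$ on $[0,t]$. By construction,
$$\sinh R_t=e^{-B_t}|M_t|,\qquad\sinh\ell_t=\lambda^0(A_t)\qquad\text{almost surely.}$$
Up to an independent sign, this explicit path transformation realizes (2).

### Three further examples

**Maximum.** The height $F=\max$ gives
$$\Big(e^{-B_s}\big(\max_{[0,t]}M-M_s\big)\Big)_{s\le t}\overset d=\Big(\sinh\big(\max_{[0,t]}B-B_s\big)\Big)_{s\le t}.$$

**Range.** Let $F=\frac12(\max+\min)$. As $x$ increases, $\max X(x)$ increases and $-\min X(x)$ decreases. They are equal at $x_F$, so $x_F$ minimizes $\|X(x)\|$. Therefore
$$\min_{z\in\mathbb R}\ \max_{s\le t}\ e^{-B_s}|z+M_s|\ \overset d=\ \sinh\Big(\tfrac12\big(\max_{[0,t]}B-\min_{[0,t]}B\big)\Big).$$

**Averages.** Let $\alpha$ be a probability measure on $[0,t]$. The height
$$F(f)=\tfrac12\log\int e^fd\alpha-\tfrac12\log\int e^{-f}d\alpha$$
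vanishes exactly when $\int\sinh f\,d\alpha=0$. Solving this equation on both sides of Theorem B(i) gives
$$\left(e^{-B_s}\Big[M_s-\frac{\int e^{-B}M\,d\alpha}{\int e^{-B}\,d\alpha}\Big]\right)_{s\le t}\overset d=\left(\frac{\int\sinh(B_s-B_u)\,\alpha(du)}{\big(\int e^{B}d\alpha\int e^{-B}d\alpha\big)^{1/2}}\right)_{s\le t}.$$
Bougerol's identity is the case $\alpha=\delta_t$, $s=0$.

## 5. Proof of Proposition C

**(i)** As $x\to\pm\infty$, we have $X(x)-x\to\mp B$ uniformly. Hence the continuous function $F(X(x))$ tends to $\pm\infty$.

Choose $f\le g$ with $F(f)>F(g)$. Add a small positive constant to $g$, and then a common constant to both functions. We may thus assume that $f<g$ everywhere and $F(f)>0>F(g)$. Define
$$e^{-b_s}=\frac{\sinh g_s-\sinh f_s}{\sinh g_0-\sinh f_0},\qquad m_s=e^{b_s}\sinh f_s-\sinh f_0.$$
Then $b_0=m_0=0$. If $(B,M)=(b,m)$, then $X(f_0)=f$ and $X(g_0)=g$.

The pair $(B,M)$ has full support among pairs of continuous paths starting at $0$. Indeed, $B$ has full support, and so does $M$ given $B$. By continuity, with positive probability
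$$F(X(f_0))>0>F(X(g_0)).$$
On this event there is a solution in each of $(-\infty,f_0)$, $(f_0,g_0)$ and $(g_0,\infty)$.

**(ii)** The function $F_1-F_2$ is continuous, invariant under addition of constants, and not identically zero. So with positive probability $W-F_1(W)$ and $W-F_2(W)$ differ by a nonzero constant. We show that, almost surely, no two paths $X(x)$ do so.

Suppose that $X(a\pm\delta)=Z\pm\delta$ for some $a\in\mathbb R$, $\delta>0$ and $Z\in\mathcal C$. Subtracting and adding the hyperbolic sines gives
$$\cosh Z=e^{-B}\cosh a,\qquad\sinh Z=e^{-B}\Big(\sinh a+\frac{M}{\cosh\delta}\Big).$$
Since $\cosh^2Z-\sinh^2Z=1$, the function $e^{2B}-1$ is a linear combination of $M$ and $M^2$.

The determinant of these three functions at the times $t/3$, $2t/3$, $t$ must then vanish. This determinant is a nonzero analytic function of the six values of $(B,M)$ at those times. These values have a joint density, as one sees by conditioning on $B$. The event therefore has probability zero. ∎

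## 6. A comparison theorem for flows

Call a random foliation $X$ a **flow** if $X_0(x)=x$ and the random homeomorphisms $X_{r,s}=X_s\circ X_r^{-1}$ are independent over non-overlapping intervals $[r,s]$. Its **one-point kernels** are the laws of $X_{r,s}(x)$, for $r<s$ and $x\in\mathbb R$.

**Theorem E.** *If two flows $X$ and $X'$ in $E$ have the same one-point kernels, then $X^F\overset d=X'^F$ for every admissible height $F$.*

*Proof.* We show that the kernels determine the law of $X^F$.

**Step 1: evaluations.** Let $X^{r,y}=X(X_r^{-1}(y))$ be the path through $(r,y)$. Fix a finite set of times containing $r$. Starting from $y$, the values at later times are obtained by applying the successive maps $X_{u,s}$. The values at earlier times are obtained by applying the successive inverses $X_{u,s}^{-1}$.

All these maps are independent, and
$$\mathbb P\big(X_{u,s}^{-1}(y)\le x\big)=\mathbb P\big(X_{u,s}(x)\ge y\big).$$
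This is Siegmund's duality [11]. Hence the kernels determine the law of $X^{r,y}$.

**Step 2: smooth finite-dimensional heights.** Let $F(f)=H(f_{s_1},\dots,f_{s_k})$, where $H$ is a $C^1$ height on $\mathbb R^k$. Let $G\ge0$ be a bounded continuous function of finitely many coordinates. Let $\varphi\ge0$ be continuous with compact support. Put
$$\Psi_i(f)=\varphi(F(f))\,G(f)\,\partial_iH(f_{s_1},\dots,f_{s_k})\ \ge 0.$$
The functions $x\mapsto X_{s_i}(x)$ are increasing homeomorphisms. The chain rule for Stieltjes integrals gives
$$\begin{aligned}\int\varphi(c)G(X^{F-c})\,dc&=\int\varphi\big(F(X(x))\big)\,G(X(x))\,d_xF(X(x))\\&=\sum_i\int\Psi_i(X(x))\,d_xX_{s_i}(x)\\&=\sum_i\int\Psi_i(X^{s_i,y})\,dy.\end{aligned}$$
By Step 1 and Tonelli's theorem, the kernels determine the expectation of the last expression. The function $c\mapsto\mathbb E\,G(X^{F-c})$ is continuous and $\varphi$ is arbitrary. So the kernels determine $\mathbb E\,G(X^F)$.

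**Step 3: admissible heights.** Convolve a height on $\mathbb R^k$ with a smooth probability density supported in $[-\varepsilon,\varepsilon]^k$. The result is a smooth height within uniform distance $\varepsilon$ of the original. Every admissible height is therefore a pointwise limit of heights covered by Step 2. Lemma 1 completes the proof. ∎

Comparing (1) with the translation flow $x+W$ gives a second proof of Theorem B(i).

Theorem E also allows drifts. For $\mu,\nu\in\mathbb R$ and a Brownian motion $\gamma$ independent of $B$, define
$$\sinh X_s(x)=e^{-B_s-\nu s}\Big(\sinh x+\int_0^se^{B_u+\nu u}(d\gamma_u+\mu\,du)\Big),$$
$$X'_s(x)=x+W_s+\int_0^s\big(\mu\operatorname{sech}X'_u(x)-\nu\tanh X'_u(x)\big)\,du.$$
Both are flows; for $X'$ this holds because the drift is bounded and Lipschitz. The calculation of Lemma 3 shows, as in [1], that they have the same one-point kernels. Hence $X^F\overset d=X'^F$ for every height $F$ on $\mathcal C$.

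## 7. Proof of Theorem D

By Theorem E, it is enough to construct $\eta$ so that $X_s(x)\overset d=x+Y_s$ for all $s$ and $x$. We begin with a single jump.

For $r>0$, define a finite measure on $\mathbb R$ by
$$\Pi_r(du)=\frac{\mathbf 1_{\{|u|<r\}}\,du}{\sqrt{2\cosh r-2\cosh u}}.$$
Let $\kappa_r$ be the measure on $\mathbb R^2$ under which $u$ is distributed according to $\Pi_r$ and
$$v=\pm e^{u/2}\sqrt{2\cosh r-2\cosh u},$$
with a fair sign. It has mean zero. On its support, $v^2+(e^u-\cosh r)^2=\sinh^2r$, so $|u|\le r$ and $|v|\le\sinh r$.

These curves are the hyperbolic circles that appear in Alili and Gruet's explanation of Bougerol's identity [2]. The density of $\Pi_r$ is the classical Abel–Mehler kernel.

**Lemma 4.** *Fix $x\in\mathbb R$ and put $w=\operatorname{arsinh}(e^{-u}(\sinh x+v))$. The image of $\kappa_r$ under $(u,v)\mapsto w-x$ is $\Pi_r$.*

*Proof.* Let $g\ge0$ be bounded and continuous. Let $k\ge0$ be continuous with compact support in $(1,\infty)$. Consider
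$$S=\iint g(w-x)\,k\big(\cosh u+\tfrac12e^{-u}v^2\big)\,e^{-u/2}\,du\,dv.$$
Changing the variable $v$ to $(r,\pm)$ gives
$$S=\int_0^\infty2\sinh r\ k(\cosh r)\Big(\int g(w-x)\,d\kappa_r\Big)dr.\tag{9}$$

Alternatively, substitute $v=e^u\sinh w-\sinh x$. The argument of $k$ becomes $\cosh(w-x)+q^2/2$, where
$$q=e^{u/2}\cosh w-e^{-u/2}\cosh x=2a\sinh\frac{u-u_0}2,$$
with $a=\sqrt{\cosh w\cosh x}$ and $e^{u_0}=\cosh x/\cosh w$. Also
$$e^{-u/2}\,du\,dv=a\,e^{(u-u_0)/2}\,du\,dw.$$
For fixed $w$, the quantity $q^2$ is even in $u-u_0$. We may therefore replace $a\,e^{(u-u_0)/2}du$ by $a\cosh\frac{u-u_0}2\,du=dq$. Thus
$$S=\iint g(h)\,k\big(\cosh h+\tfrac12q^2\big)\,dh\,dq=\int_0^\infty2\sinh r\ k(\cosh r)\Big(\int g\,d\Pi_r\Big)dr.\tag{10}$$

The inner integrals in (9) and (10) are continuous in $r$. To see this, put $u=r\theta$ and apply dominated convergence, using $2\cosh r-2\cosh r\theta\ge r^2(1-\theta^2)$. Since $k$ is arbitrary, the inner integrals agree for every $r$. ∎

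**Decomposition of the Lévy measure.** Let $\sigma^2$ be the Gaussian coefficient of $Y$ and $\Pi$ its Lévy measure. By assumption, the density of $\Pi$ is a positive mixture of the indicators $\mathbf 1_{\{|u|<R\}}$. For $|u|<R$, the substitution $p=2\cosh r$ gives
$$\frac2\pi\int_{|u|}^R\frac{\sinh r\,dr}{\sqrt{2\cosh R-2\cosh r}\,\sqrt{2\cosh r-2\cosh u}}=1.$$
Hence $\Pi=\int\Pi_r\,Q(dr)$ for a positive measure $Q$ on $(0,\infty)$.

The density of $\Pi_r$ increases with $|u|$ on $(-r,r)$. So at least half of its mass lies in $\{|u|\ge r/2\}$. Since $\int(1\wedge u^2)\,d\Pi<\infty$, it follows that
$$\int(1\wedge r^2)\,\Pi_r(\mathbb R)\,Q(dr)<\infty.\tag{11}$$

**Construction of $(Y,\eta)$.** Take a planar Brownian motion $(B,\gamma)$ and an independent Poisson point process with intensity $ds\,Q(dr)\,\kappa_r(du,dv)$. Let $(Y^\varepsilon_s,\eta^\varepsilon_s)$ be $\sigma(B_s,\gamma_s)$ plus the sum of the jumps $(u,v)$ up to time $s$ that have $r>\varepsilon$. By (11), there are finitely many such jumps.

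Each $\kappa_r$ has mean zero and is supported in $\{|u|\le r,\ |v|\le\sinh r\}$. By (11), $(Y^\varepsilon,\eta^\varepsilon)$ therefore converges to a Lévy process $(Y,\eta)$ as $\varepsilon\downarrow0$. The differences are square-integrable Lévy martingales whose variances tend to zero. The component $Y$ has the prescribed law.

**The one-point kernels.** Define $I^\varepsilon$ and $X^\varepsilon$ from $(Y^\varepsilon,\eta^\varepsilon)$ as in the theorem. A jump $(u,v)$ acts on $X^\varepsilon$ by the map
$$x\mapsto\operatorname{arsinh}\big(e^{-u}(\sinh x+v)\big).$$
Given the jump times, $X^\varepsilon_s$ is a composition of independent jump maps and Brownian maps of the form (1), the latter run at speed $\sigma^2$. By Lemmas 3 and 4, each of these maps displaces any fixed point by an amount distributed as the corresponding increment of $Y^\varepsilon$. Therefore
$$X^\varepsilon_s(x)\overset d=x+Y^\varepsilon_s.$$

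By Doob's inequality, $Y^\varepsilon\to Y$ uniformly on $[0,t]$ in probability. Write
$$I^\varepsilon_s-I_s=\int_0^s\big(e^{Y^\varepsilon_{u-}}-e^{Y_{u-}}\big)\,d\eta_u+\int_0^se^{Y^\varepsilon_{u-}}\,d(\eta^\varepsilon-\eta)_u.$$
The first term tends to zero in probability, by continuity of the stochastic integral. For the second, stop when $Y^\varepsilon$ first exceeds $K$ and apply Itô's isometry. Then let $K\to\infty$, using the tightness of $\sup_{[0,t]}Y^\varepsilon$ as $\varepsilon\downarrow0$. Thus $I_s^\varepsilon\to I_s$ in probability, and so $X_s(x)\overset d=x+Y_s$.

**Conclusion.** For $r<s$,
$$\sinh X_{r,s}(x)=e^{-(Y_s-Y_r)}\Big(\sinh x+\int_{(r,s]}e^{Y_{u-}-Y_r}\,d\eta_u\Big).$$
This map depends only on the increments of $(Y,\eta)$ over $(r,s]$, and $X_{r,s}\overset d=X_{s-r}$. Hence $X$ is a flow with the same one-point kernels as $X'(x)=x+Y$. Theorem E gives
$$X^F\overset d=X'^F=Y-F(Y).$$
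The two particular cases follow from $F(f)=f_t$ and $F=\sup$. ∎
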